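# Explicit traveling pulses in a Type-I excitable medium: exact drift pitchfork and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bifurcations of traveling pulses in the prototypical Type-I excitable medium have so far been described by numerical continuation. We show that the model has a two-parameter family of pulses in closed form, with speed given by $C^2=\nu+b^2/4-6$. The family starts at a drift pitchfork, crosses the Type-I excitable region, and passes through the cusp, where it turns into a family of pulses on the saddle. We prove that its wide members on the stable state are nonlinearly stable whenever $\nu+b^2/4\ge128/13$, so no separation of time scales is needed. Almost every member with a stable background persists when the parameters are changed.

## I. Introduction

An excitable system responds to a large enough perturbation with a long excursion that ends at its rest state. In Type-I excitability the threshold is the stable manifold of a saddle. Diffusion can turn the excursion into a traveling pulse (TP).

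Moreno-Spiegelberg et al. [1], following [2], studied these pulses numerically in a normal form with diffusion. They mapped the stability region and related its boundaries to bifurcations of the local dynamics. They also traced the pulses back to a drift pitchfork of steady localized structures. A similar scenario has since been computed for a coral reef model [3].

Rigorous theories near a double heteroclinic loop [4] or the onset of oscillations [5] take the connecting orbits and their spectral properties as hypotheses. Unconditional stability proofs usually rely on a slow recovery variable, as for the FitzHugh–Nagumo equation [6,7]. Explicit waves are known in other models, notably Ising and Bloch walls [8] and Gray–Scott waves at equal diffusion [9]. The binding of two Bloch fronts into a stable pulse was described by Elphick et al. [10], and that mechanism underlies our stability proof.

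Here we obtain pulses of the model of [1] in closed form, locate their drift pitchfork exactly, and prove stability for part of the family. To our knowledge these solutions are new. No numerical computation is used.

Section II derives the pulses and locates them relative to the excitable region. Section III treats stability, Section IV the drift pitchfork, and Section V the scope of the results. Two lemmas are proved in the Appendices.

## II. Model

The medium of [1] is

$$u_t=v+u_{xx},\qquad v_t=f(u)+g(u)v+v_{xx},\tag{1}$$

with $f=-u^3+\mu_2u+\mu_1$ and $g=\nu+bu-u^2$. It is invariant under a simultaneous change of sign of $u,v,b,\mu_1$.

### A. Pulses in the moving frame

For a wave depending on $\xi=x-Ct$ we have $v=-u''-Cu'$ and

$$u''''+(C^2+g)u''-f+C\,(2u'''+gu')=0.\tag{2}$$

**Theorem 1.** *Let $d>-6$, $0<K<\sqrt{6+d}$ and $\alpha=\sqrt{6+d+2K^2}$. Let either $C=0$ or $C^2=d$. Put*

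$$\begin{gathered}u_*=\tfrac{\alpha}{6}(d-K^2),\qquad b=\tfrac{\alpha}{3}(6+d-K^2),\qquad \nu=6+2d-C^2-\tfrac{b^2}{4},\\ \mu_2=3u_*^2-K^2(K^2-d),\qquad \mu_1=u_*^3-\mu_2u_* .\end{gathered}\tag{3}$$

*Then (1) has the pulse*

$$u=u_*+\frac{6K^2}{\alpha+\sqrt{6+d-K^2}\,\cosh K\xi},\qquad v=-u''-Cu'.\tag{4}$$

*Up to the sign symmetry, these are the only pulses with $C\neq0$ and an even $u$ profile.*

*Proof.* Write $X=u-u_*$ and $\alpha=b/2-u_*$. Suppose that $X$ is an even pulse with

$$X'^2=E(X)=K^2X^2-\tfrac{\alpha}{3}X^3+\tfrac1{12}X^4,\qquad X''=N(X)=\tfrac12E_X .\tag{5}$$

Set $\beta=\alpha^2-2K^2$, $\delta=\nu+b^2/4-\beta$ and $d=C^2+\delta$. Then

$$g=\delta-2N_X,\qquad u'''=N_Xu',\qquad u''''=N_XN+(X-\alpha)E .$$

The odd part of (2) becomes $C\delta=0$. In the even part the quintic and quartic terms cancel, leaving

$$f=(d-N_X)N+(X-\alpha)E=-\tfrac{\beta-d}{6}X^3+(K^2-d)\left(\tfrac\alpha2X^2-K^2X\right).$$

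Matching coefficients gives $\beta=6+d$ and (3). The pulse of (5) is (4).

Conversely, if $u$ is even and $C\ne0$, the odd part of (2) is $2u'''+gu'=0$. Integrating twice gives (5), which has a pulse only if $K^2>0$ and $\alpha^2>3K^2$. The computation above then applies. ∎

For example, $u=6/(3+\sqrt6\cosh(x-t))$ is a pulse for $(\nu,b,\mu_1,\mu_2)=(-2,6,0,0)$.

Equal diffusion is essential here. With diffusion constants $D_1,D_2$, the same computation leaves a quintic term proportional to $D_1(D_1-D_2)$.

From now on take $d=C^2$ and $C\ge0$, and define

$$A^2=\nu+b^2/4=6+C^2,\qquad c=C/A,\qquad k=K/A,\qquad a=\sqrt{1+2k^2}.$$

The ratio $b/A^3=a(1-k^2)/3$ decreases from $1/3$ to $0$ as $k$ goes from $0$ to $1$. Hence every $(\nu,b)$ with $A^2>6$ and $0<3b<A^3$ carries an explicit TP at exactly one point $(\mu_1,\mu_2)$.

Multiply lengths by $A$ and times by $A^2$, and set $w=(u-b/2)/A$ and $z=v/A^3$. With $X=w+a$ and $g=1-w^2$ from now on, (1) becomes

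$$\begin{gathered}w_t=z+w_{xx},\qquad z_t=F+gz+z_{xx},\\ F=-\tfrac{1-c^2}{6}X^3+(k^2-c^2)\left(\tfrac a2X^2-k^2X\right).\end{gathered}\tag{6}$$

The pulse has speed $c$. After a translation its profile is

$$X=\sqrt3\,k\left[\tanh\tfrac{k\xi}{2}-\tanh\tfrac{k(\xi-\ell)}{2}\right],\qquad \cosh\tfrac{k\ell}2=\frac{a}{\sqrt{1-k^2}} .\tag{7}$$

### B. Local dynamics

The background $X=0$ has eigenvalues $-k^2\pm ck$. For $k>c$ it is a stable node, the lowest fixed point $P_1$. For $k<c$ it is the saddle $P_2$, and (7) is a pulse of the kind called TP$_2$ in [1]. At $k=c$ the parameters lie on the cusp $\mu_1=\mu_2=0$. The two kinds of pulse are therefore joined at finite width, without a double heteroclinic loop.

Put $\sigma=(1-k^2)/(1-c^2)$. Let $\mathcal E$ be the open set of $(c,k)$ with $0<c<k<1$ and $\sigma<1/6$ for which $F$ has zeros

$$w_1=-a<-1<w_2<w_3<1\qquad\text{with}\qquad\int_{w_2}^1F\,dw<0 .$$

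**Theorem 2.** *The set $\mathcal E$ contains an interval of $k$ for every $c\in(0,1)$. On $\mathcal E$ the local dynamics is Type-I excitable. The point $P_3$ is repelling, and every other orbit off the stable manifold of $P_2$ converges to $P_1$. One unstable separatrix of $P_2$ does so after passing beyond $P_3$.*

*Proof.* We have

$$F=-\tfrac{1-c^2}{6}\,X\left[X^2-3a(1-\sigma)X+6k^2(1-\sigma)\right].$$

The discriminant of the bracket has the sign of $1-9\sigma+(1-c^2)\sigma(2+6\sigma)$. This expression decreases through zero at some $\sigma_*\in(1/9,1/6)$. There $w_2=w_3=a(1-3\sigma_*)/2\in(0,1)$, so all $\sigma$ slightly below $\sigma_*$ give points of $\mathcal E$.

Let $\Phi_w=-F$ and $y=z-w+w^3/3$. For small $\epsilon>0$, the proper function $y^2/2+\Phi-\epsilon wy$ decreases outside a compact set. Thus forward orbits are bounded.

On the half-line $z=-k^2X$, $X\le0$, we find

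$$\tfrac{d}{dt}(z+k^2X)=X\left[\left(k^2-\tfrac{1-c^2}6\right)X^2-\tfrac a2(3k^2+c^2)X+c^2k^2\right]\le0 .$$

Since also $F>0$ for $X<0$, the wedge $0\le z\le-k^2X$ is forward invariant. Its orbits converge to $P_1$.

The leftmost point $(w_l,0)$ of a cycle or homoclinic loop satisfies $F(w_l)\ge0$ and lies outside the wedge. Hence $w_l\in[w_2,w_3]$. The energy $z^2/2+\Phi$ has derivative $gz^2$, so the orbit cannot stay in $|w|\le1$. It therefore returns from $w=1$ with energy at least $\Phi(1)>\Phi(w_2)$, and the energy keeps increasing while $|w|<1$. The orbit can then reach neither $(w_l,0)$ nor $P_2$, a contradiction.

The Poincaré–Bendixson theorem now gives the convergence. The point $P_3$ repels because $g(w_3)>0$. The right separatrix can turn only where $F<0$, that is, beyond $w_3$. ∎

## III. Traveling pulse stability region

**Theorem 3.**

*(a) There is $k_0<1$ such that the pulse (7) is exponentially orbitally stable in $H^1(\mathbb R)$ whenever $5/8\le c<k$ and $k_0<k<1$. Stable pulses also exist for all nearby values of $\nu,b,\mu_1,\mu_2$ and of the diffusion constants.*

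*(b) Outside a closed null subset of $\{0<c<k<1\}$, the pulse (7) persists under all small changes of these parameters.*

The condition $c\ge5/8$ means $A^2\ge128/13$. For each such $A$, part (a) covers all sufficiently small $b>0$. On $\mathcal E$ we have $1-k^2<A^{-2}$, so (a) also covers all the explicit Type-I pulses once $A$ is large. Part (b) gives open sets of Type-I parameters with pulses for $A^2$ arbitrarily close to any value above 6.

### A. The front

Write $L=\partial^2+c\partial$, and let $\mathcal L$ be the linearization of (6) about a wave, in its own frame. Eliminating the second component turns the eigenvalue problem into $M(\lambda)\phi=0$, where

$$M(\lambda)=(\lambda-L)^2-g(\lambda-L)-F_w+2wz .$$

As $k\to1$, the pulse splits into a front at $\xi=\ell$ and a back at $\xi=0$. With $T=\tanh(\xi/2)$ and $S=1-T^2$, the front is

$$U_0=(w,z)=\left(-\sqrt3\,T,\ \tfrac{\sqrt3}{2}S(c-T)\right).$$

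The back is $-U_0$ and has the same linearization. Let $D=\partial+T$ and $D^*=-\partial+T$. Direct expansion gives, for the front,

$$M(\lambda)=[\lambda+D^*(D+c)]\,[\lambda+(D^*-c)D]-S(c-3T)D .\tag{8}$$

We work in the space $\mathcal X$ with norm $\|e^{3\xi/8}\,\cdot\,\|_{L^2}$.

**Lemma 1.** *For $5/8\le c\le1$, the spectrum of the front in $\mathcal X$ meets $\operatorname{Re}\lambda\ge0$ only at an isolated, algebraically simple eigenvalue $0$.*

**Lemma 2.** *For $0\le c\le1$, the equation $M(0)^*\Psi_0=0$ has a unique solution in the dual of $\mathcal X$ with $\Psi_0(0)=1$, and every solution there is a multiple of it. Moreover:*

1. *If $c<1$, then $\Theta=\int(1+2c^2+9T^2)\Psi_0\,d\xi>0$.*
2. *If $c=1$, then $\Psi_0(+\infty)=\Psi_+>0$.*
3. *If $5/8\le c\le1$, then $J=\int TS\,\Psi_0\,d\xi>0$.*

The adjoint null vector $\boldsymbol\Psi_0$ of $\mathcal L$ with second component $\Psi_0$ satisfies

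$$\langle\boldsymbol\Psi_0,U_0'\rangle=\langle\Psi_0,(-2L-g)w'\rangle=-\sqrt3\,cJ .\tag{9}$$

### B. The width eigenvalue

To prove (a), it suffices to treat a sequence with $k\to1$ and $c\to c_*\in[5/8,1]$. Then $\ell\to\infty$ and

$$\dot k=dk/d\ell\sim\tfrac12(1-k^2)\sim6e^{-\ell}.$$

Front quantities below are evaluated at $c_*$, and $U=(X,z)$ denotes the pulse.

**Two small eigenvalues.** Choose cutoffs with $\zeta_1^2+\zeta_2^2=1$ and derivatives $O(1/\ell)$, such that $\zeta_1=1$ for $\xi\le\ell/3$ and $\zeta_2=1$ for $\xi\ge2\ell/3$. Let $R_1,R_2$ be the resolvents in $\mathcal X$ of the back and of the front at $\ell$. For small fixed $r>0$,

$$(\lambda-\mathcal L)\sum_j\zeta_jR_j\zeta_j=I+o(1)$$

in operator norm. This is uniform on the circle $|\lambda|=r$ and on bounded parts of $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\ge r\}$. Large $\lambda$ are excluded by sectoriality.

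Integrating around the circle shows that the spectral projection is $o(1)$-close to the sum of the two cut-off rank-one projections. So exactly two eigenvalues lie inside: $0$, with eigenfunction $U'$, and a real $\lambda_1\to0$.

Let $\boldsymbol\Psi$ be the vector in the range of the adjoint projection that annihilates $U'$. Then $\mathcal L^*\boldsymbol\Psi=\lambda_1\boldsymbol\Psi$. In $\mathcal X$ the front dominates $U'$, so we can normalize $\boldsymbol\Psi\to\boldsymbol\Psi_0$ in the dual norm. Let $\Psi$ be its second component.

**An exact formula.** Differentiate the family (7) at fixed $c$, and set $Y=(\partial_\ell+\partial_\xi)U$. Then $Y\to-U_0'$ in $\mathcal X$, and

$$\mathcal LY=-\dot k\,(0,G),\qquad G=\partial_k(F+gz)\big|_{X,z\ \rm fixed}.$$

Therefore

$$\lambda_1\langle\boldsymbol\Psi,Y\rangle=-\dot k\int\Psi G\,d\xi,\qquad \langle\boldsymbol\Psi,Y\rangle\to\sqrt3\,c_*J>0 .\tag{10}$$

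The function $G$ is bounded, and it decays at rate $k$ outside $[0,\ell]$. The Cauchy–Schwarz inequality thus gives $\lambda_1=O(e^{-5\ell/8})$. At $k=1$,

$$G=\frac{1+2c^2+3w^2}{\sqrt3}+4w+\frac2{\sqrt3}M(0)1 ,\tag{11}$$

which equals $8\sqrt3$ on the plateau $w=\sqrt3$.

**Bounds on the adjoint.** Put $\Xi=(\Psi,\Psi',\Psi'',\Psi''')$. On $[0,\ell]$, it solves a constant system with the distinct exponents $-1,\ c-1,\ 1,\ 1+c$, perturbed by terms of size

$$O(e^{-\xi}+e^{\xi-\ell}+e^{-\ell/2}).$$

On $[m,\ell-m]$ the perturbation is small in $L^1$ when $m$ is large. Variation of constants, forward for the first two exponents and backward for the others, gives

$$|\Xi(\xi)|\lesssim e^{-(1-c)\xi}|\Xi(0)|+e^{\xi-\ell}|\Xi(\ell)|,\qquad 0\le\xi\le\ell .\tag{12}$$

Exponential dichotomies [11] give $|\Xi|\lesssim e^{\xi/2}|\Xi(0)|$ for $\xi\le0$, and $|\Xi|\lesssim e^{(\xi-\ell)/4}|\Xi(\ell)|$ for $\xi\ge\ell$.

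The value $\Xi(0)$ converges. Suppose $|\Xi(\ell)|\to\infty$. Then $\Psi(\cdot+\ell)/|\Xi(\ell)|$ has a subsequence converging to a nonzero multiple of $\Psi_0$. Passing to the limit in $\langle\boldsymbol\Psi,U'\rangle=0$ contradicts (9). Hence $\Xi(\ell)$ is bounded.

**The case $c_*<1$.** By (12), every limit of $\Psi(\cdot+\ell)$ is a multiple of $\Psi_0$. The relation $\langle\boldsymbol\Psi,U'\rangle=0$ forces the multiple to be $1$, because the back is $-U_0$.

Now apply dominated convergence in (10), using (11). The terms $4w$ of the front and back cancel, and $\int\Psi_0\,M(0)1\,d\xi=0$. We obtain

$$\lambda_1=-(1-k^2)\left(\frac{\Theta}{3c_*J}+o(1)\right)<0 .\tag{13}$$

**The case $c_*=1$.** Insert (12) into the variation of constants formula on $[m,\ell-m]$. The three components of $\Xi$ with exponents $-1,1,1+c$ are bounded in $L^1$. The remaining component is

$$e^{-(1-c)\xi}\big(\Psi_++o(1)\big)+O(e^{\xi-\ell}),$$

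where $o(1)$ refers to $\ell\to\infty$ followed by $m\to\infty$. Since $\Psi_+>0$, $G$ is close to $8\sqrt3$ there, and $\int_0^\ell e^{-(1-c)\xi}d\xi\to\infty$, we get $\int\Psi G\,d\xi\to+\infty$. Again $\lambda_1<0$.

### C. Nonlinear stability and persistence

For $k>c$, the essential spectrum in $L^2$ lies in $\operatorname{Re}\lambda\le-k(k-c)<0$. Eigenfunctions and generalized eigenfunctions with $\operatorname{Re}\lambda\ge0$ decay at least like $e^{-c\xi}$ at $+\infty$, so they belong to $\mathcal X$. Thus the $L^2$ spectrum consists of a simple eigenvalue $0$ and a part in $\operatorname{Re}\lambda\le-\epsilon$ for some $\epsilon>0$.

For semilinear parabolic systems, this implies that small $H^1$ perturbations converge exponentially to a translate of the wave [12,13].

When $0$ is simple, $U'$ is not in the range of $\mathcal L$. The implicit function theorem then continues the profile and its speed in all the parameters. The spectral gap persists, which proves (a).

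Failure of simplicity is locally the vanishing of $\partial_\lambda$ of the Evans function at $\lambda=0$ [13]. This quantity is analytic in $(c,k)$ on the connected set $0<c<k<1$. It is nonzero on the open set in (a), so its zero set is closed and null. This proves (b). ∎

## IV. Drift pitchfork

Fix $K\in(0,\sqrt6)$. Let the parameters follow the curve (3) with $\nu=6+d-b^2/4$, for both signs of $d$.

**Theorem 4.** *The pulses (4) with $C=\pm\sqrt d$ merge at*

$$\nu+b^2/4=6$$

*into a standing pulse whose zero eigenvalue has a Jordan block. For all $K$ outside a discrete subset of $(0,\sqrt6)$, this standing pulse lies on a locally unique branch of even standing pulses, defined for all small $|d|$.*

*Proof.* The merging follows from Theorem 1. At $c=0$ we have $2w'''+gw'=0$ and $z'=-w'''$. Hence $\mathcal L(0,w')=(w',z')$, which is the Jordan block.

By the implicit function theorem, it remains to show that $\mathcal L$ has no even kernel at $c=0$. Having such a kernel is an analytic condition on $k$, so it suffices to exclude it for $k$ near $1$.

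Suppose it occurs along a sequence $k\to1$. Then there are adjoint solutions $\Psi$, even about $\ell/2$, with $|\Xi(0)|=1$. Differentiating the centered pulse in $k$ shows that $G$ is in the range of $M(0)$. Thus $\int\Psi G\,d\xi=0$.

The plateau and the background now have exponents near $\pm1$. Exponential dichotomies give

$$|\Psi|\lesssim e^{-|\xi|/2}+e^{-|\xi-\ell|/2}.$$

A subsequence therefore converges to a nonzero multiple of $\Psi_0$, which is even by uniqueness. By (11), $\int\Psi G\,d\xi$ tends to a nonzero multiple of $\Theta$. This contradicts Lemma 2. ∎

## V. Conclusion

The Type-I medium of [1] contains an explicit family of pulses that links a drift pitchfork, the excitable region and the pulses on the saddle. Its wide members on the stable state are nonlinearly stable down to $c=5/8$, where the two relaxation rates of the background differ only by a factor close to $13/3$.

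The results have the following limits.

- The explicit traveling pulses need $\nu+b^2/4>6$. The slice $(\nu,b)=(1,2.4)$ computed in [1] is reached only by the standing branch of Theorem 1.
- The constant $k_0$ is not computed. At fixed $A$ and small $b$ the kinetics is bistable, and stability inside $\mathcal E$ is proved only for large $A$.
- Stability for $6<A^2<128/13$ is left open, as are the Hopf and double heteroclinic bifurcations found in [1].

## Appendix A: Spectrum of the front

We prove Lemma 1. The essential spectrum in $\mathcal X$ lies in $\operatorname{Re}\lambda\le9/64-3c/8<0$.

Given an eigenfunction $\phi$, put $y=D\phi$ and $\Gamma=[\lambda+(D^*-c)D]\phi$. By (8),

$$\lambda y=-D(D^*-c)y+D\Gamma,\qquad \lambda\Gamma=-D^*(D+c)\Gamma+S(c-3T)y .\tag{A1}$$

The pair $(y,\Gamma)$ vanishes only for the translation mode at $\lambda=0$. A generalized eigenfunction $\phi$ at $0$ also gives a nonzero solution of (A1), with $\Gamma=(D^*-c)D\phi+w'$. So it suffices to exclude nonzero solutions of (A1) with $\operatorname{Re}\lambda\ge0$.

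Set $Z=(p,q)^\top=e^{3\xi/8}(\Gamma+y/2,\ y)^\top$. Integration by parts gives

$$-\operatorname{Re}\lambda\int|Z|^2=\int\left(|Z'|^2-\tfrac54\operatorname{Re}p'\bar q+\tfrac1{64}Z^*QZ\right),\tag{A2}$$

where $Q$ is symmetric with entries

$$\begin{aligned}Q_{11}&=96T^2+(64c-32)T+24c-29,\\ Q_{22}&=32T^2-(64c-32)T+24c+11,\\ Q_{12}&=-96T^3+(32c-16)T^2+(72-32c)T+25-32c .\end{aligned}$$

The right side of (A2) is affine in $c$. We therefore only need its positivity at $c=5/8$ and $c=1$.

Add the total derivative $\frac18(Z^*RZ)'$ to the integrand, where

$$R=\begin{pmatrix}r_1&3S\\3S&r_2\end{pmatrix},\qquad B=\begin{pmatrix}r_1&3S-5\\3S&r_2\end{pmatrix}.$$

The integrand becomes $|Z'+BZ/8|^2+Z^*HZ/64$, with $H=Q+8R'-B^\top B$.

For $c=5/8$, take $(r_1,r_2)=(7T,4T)$. Then

$$H_{11}=5+8T+37T^2-9T^4,\quad H_{12}=5+30T+4T^2-39T^3,\quad H_{22}=38-8T-12T^2-9T^4 .$$

For $c=1$, take $(r_1,r_2)=(7T+1,3T-1)$. Then

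$$H_{11}=13+18T+37T^2-9T^4,\quad H_{12}=-2+21T+16T^2-42T^3,\quad H_{22}=42-26T-T^2-9T^4 .$$

Expand $H$ in the functions $|T|^j(1-|T|)^{4-j}$. The coefficients $(H_{11},H_{12},H_{22})$ are:

| $j$ | $c=5/8,\ T\ge0$ | $c=5/8,\ T\le0$ | $c=1,\ T\ge0$ | $c=1,\ T\le0$ |
|---|---|---|---|---|
| 0 | (5, 5, 38) | (5, 5, 38) | (13, −2, 42) | (13, −2, 42) |
| 1 | (28, 50, 144) | (12, −10, 160) | (70, 13, 142) | (34, −29, 194) |
| 2 | (91, 124, 192) | (43, −56, 240) | (169, 67, 173) | (61, −59, 329) |
| 3 | (118, 79, 104) | (70, −23, 152) | (180, 45, 88) | (72, 3, 244) |
| 4 | (41, 0, 9) | (25, 18, 25) | (59, −7, 6) | (23, 35, 58) |

Every entry is a positive definite matrix. Hence $H>0$ on $[-1,1]$, and (A2) forces $\operatorname{Re}\lambda<0$. ∎

## Appendix B: Signs of the adjoint

We prove Lemma 2, writing $\Psi$ for a nonzero adjoint solution. By (8), $M(0)=\mathcal TD$ with

$$\mathcal T=(D^*D-2c\partial-c^2)D^*+3TS .$$

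The kernel of $D^*$ is spanned by $1/S$, which is not in the dual of $\mathcal X$. Thus $\mathcal T^*\Psi=0$, or equivalently

$$(\partial-c)^2\Psi-(1-\tfrac32S)\Psi=Sn,\qquad n'=3T\Psi .\tag{B1}$$

With $\chi=e^{-c\xi}\Psi/S$ and $\rho=S^2\chi'$, this reads

$$\chi'=\rho/S^2,\qquad \rho'=S^2e^{-c\xi}n,\qquad n'=3TSe^{c\xi}\chi,\qquad \rho(\pm\infty)=0 .\tag{B2}$$

Reflection of $\xi$ changes the signs of $c$ and $\rho$. Both half-lines are therefore described by $\xi\ge0$ with $-1\le c\le1$.

The exponents of $\Psi$ at $+\infty$ are $1+c$, $c-1$ and $-1$. The condition $\rho(\infty)=0$ removes the first and leaves a two-dimensional space $\mathcal W$.

**Step 1: the signs at the origin.** The coefficients in (B2) are nonnegative for $\xi\ge0$. If $\chi,\rho,n$ were all $\ge0$ or all $\le0$ at some point, without all vanishing, then $\rho$ could not tend to $0$.

Applying this at $\xi=0$ on both half-lines gives $\chi(0)n(0)<0$. In particular $\Psi(0)\ne0$, which proves uniqueness. Existence follows because $M(0)$ has index zero and $M(0)w'=0$. Normalize $\Psi(0)=1$, so that $n(0)<0$.

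**Step 2: $n$ becomes positive on each half-line.** Suppose $n\le0$ on one of them, taken as $\xi\ge0$. Then $\rho\ge0$ and $\chi\ge1$ there, so

$$\rho(0)\ge I_1(c)=\iint_{0<\xi<\eta}3S(\xi)^2\,(TS)(\eta)\,e^{c(\eta-\xi)}\,d\xi\,d\eta .$$

On the other half-line, the reflected $\rho$ starts at $-\rho(0)$. While it is negative we have $\chi\le1$, so it can increase by at most

$$I_2(c)=\iint_{0<\eta<\xi}3S(\xi)^2\,(TS)(\eta)\,e^{c(\xi-\eta)}\,d\xi\,d\eta .$$

Both integrals increase with $c$, and

$$I_1(-1)=8\ln2-\tfrac{67}{15}>\tfrac45=I_2(0),\qquad I_1(0)=\tfrac{16}5>\tfrac{697}{15}-64\ln2=I_2(1).$$

So $I_1>I_2$ on $[-1,1]$. The reflected $\rho$ cannot tend to $0$, a contradiction.

**Step 3: a solution without zeros.** Put $\delta=1-c$. Choose a nonzero element $(\hat\Psi,\hat n)$ of $\mathcal W$ with $\hat n(\infty)=0$ if $c<1$, or with $\hat\Psi(\infty)=0$ if $c=1$. Then $\hat n$ and $\hat\Psi$ are $O(e^{-\delta\xi})$. We claim that $\hat n$ has no zero $\xi_0>0$.

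Otherwise, multiply (B1) by $e^{\delta\xi}\hat n$ and integrate by parts on $(\xi_0,\infty)$. With $\gamma=(3+c)/6$, this gives

$$\tfrac32e^{\delta\xi}T\hat\Psi^2\Big|_{\xi_0}+\int_{\xi_0}^\infty e^{\delta\xi}\left[\left(\frac\gamma T+\frac S{12T^2}\right)\hat n'^2-V\hat n^2\right]d\xi=0,\tag{B3}$$

where

$$V=S\left(\frac34+\frac\delta{4T}-\frac S{8T^2}\right).$$

Take $r=S(\gamma/T^2+1/4)-\delta\gamma/T$. Then $-r'-\delta r-Tr^2/\gamma-V=S\,\Omega$, with

$$\Omega=\frac{\gamma-\frac12}T+\frac{3T}4-\frac{TS}{16\gamma}+\delta\left(\frac\gamma{2T^2}+\frac14-\frac1{4T}\right)-\frac34+\frac S{8T^2}.$$

Since $\gamma=(4-\delta)/6$, the function $\Omega$ is concave in $\delta\in[0,2]$. Using $9T^5\ge14T-9$ at the two endpoints,

$$\begin{aligned}96T^2\,\Omega|_{\delta=0}&=12+16T-84T^2+63T^3+9T^5\ \ge\ 7T(3T-2)^2+2T+3,\\ 48T^2\,\Omega|_{\delta=2}&=22-32T-18T^2+27T^3+9T^5\ \ge\ \tfrac1{32}\left[(4T-3)^2(54T+45)+18T+11\right].\end{aligned}$$

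Hence $\Omega>0$ for $0<T\le1$. Completing the square gives

$$\int_{\xi_0}^\infty e^{\delta\xi}\left(\frac\gamma T\hat n'^2-V\hat n^2\right)=\int_{\xi_0}^\infty e^{\delta\xi}\left[\frac\gamma T\Big(\hat n'-\frac{Tr}\gamma\hat n\Big)^2+S\Omega\,\hat n^2\right]>0 .$$

The boundary term $e^{\delta\xi}r\hat n^2$ vanishes at both ends. This contradicts (B3).

**Step 4: statements 1 and 2.** By Steps 2 and 3, $n$ and $\hat n$ are independent. By Step 1, no nonzero element of $\mathcal W$ has $\Psi=n=0$ at a point. Therefore $(n/\hat n)'$ never vanishes for $\xi>0$.

It follows that $n$ has exactly one zero on each half-line and is positive beyond it. As $n$ is not a multiple of $\hat n$, we get $n(\pm\infty)>0$ for $c<1$, and $\Psi_+>0$ for $c=1$.

For $c<1$, integrating (B1) over $\mathbb R$ and using $S=2T'$ gives

$$\Theta=4\,[\,n(+\infty)+n(-\infty)\,]>0 .$$

**Step 5: statement 3.** By Step 1, at a zero of $\Psi$ its outward derivative and $n$ have opposite signs. So $\Psi$ has at most one zero on each half-line.

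Let $c=1$. Then $\Psi>0$ for $\xi\ge0$. Let $T=-t_0$ be its zero on the left, with $t_0=1$ if there is none. With $\pi(T)=2-7T+3T^3$, one computes

$$\mathcal T\,[(1-T)(3+T)]=-2S\pi ,$$

and so $\int S\pi\Psi\,d\xi=0$.

The ratio $t/\pi(-t)$ increases from $0$ to $1/6$ on $[0,1]$. Put $\kappa=t_0/\pi(-t_0)$. Then $T+\kappa\pi(T)$ has the same sign as $\Psi$ for $T<0$. For $T\ge0$ it is at least $\kappa(2-T)>0$. Hence

$$J=\int S\,(T+\kappa\pi)\,\Psi\,d\xi>0 .$$

By Lemma 1 and (9), $J$ is continuous and nonzero on $[5/8,1]$, so it is positive throughout. ∎
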